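\documentclass[12pt,a4paper]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\let\eps\varepsilon
\let\subset\subseteq

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\own}{\mathrm{own}}
\newcommand{\gain}{\mathrm{gain}}
\newcommand{\waste}{\mathrm{waste}}
\newcommand{\ms}[1]{\lVert #1\rVert}
\newcommand{\Prob}{\mathbb{P}}

\title{Sharp densities for long tight paths and cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Allen, B\"ottcher, Cooley and Mycroft showed that edge density $\alpha+o(1)$ forces a tight path on $\alpha n$ vertices in an $n$-vertex $k$-uniform hypergraph, and asked for the best possible density when $k=3$. We prove that density $\alpha-\frac29\alpha^2(1-\alpha)+o(1)$ suffices, even for tight cycles, and that this is best possible for $\alpha=\frac35,\frac37,\frac39,\dots$. We also determine the answer on infinitely many intervals of $\alpha$, which accumulate at $0$ and one of which ends at $1$, and for every $\alpha$ up to an error smaller than $\alpha^3/4$.

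For every $k\ge3$ we show that the answer is $\alpha-\Theta(\alpha^2)$ as $\alpha\to0$.
\end{abstract}

\maketitle

\section{Introduction}

The Erd\H{o}s--Gallai Theorem~\cite{EG} says that a graph of average degree greater than $\ell-2$ contains a path on $\ell$ vertices. Its analogue for tight paths in hypergraphs is now known, and it is sharp for paths of bounded length. The extremal examples come from designs, however, and these do not exist when the path covers a constant proportion of the vertices. In this paper we study that range. We first state our results, and then describe the method.

\subsection{Long paths in dense graphs and hypergraphs}

A \emph{tight path} in a $k$-uniform hypergraph, or \emph{$k$-graph}, is a sequence of distinct vertices in which any $k$ consecutive vertices form an edge. A \emph{tight cycle} is a cyclic sequence of this kind. We write $P_\ell$ and $C_\ell$ for the tight path and cycle on $\ell$ vertices, and $\ex_k(n,F)$ for the largest number of edges in an $n$-vertex $k$-graph with no copy of $F$.

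Faudree and Schelp~\cite{FS} determined $\ex_2(n,P_\ell)$ for all $n$ and $\ell$. For $k\ge3$, upper bounds were given by Gy\H{o}ri, Katona and Lemons~\cite{GKL} and by F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete~\cite{FJKMV}. Allen, B\"ottcher, Cooley and Mycroft~\cite{ABCM} proved that for fixed $\alpha\in(0,1)$
\begin{equation}\label{eq:old}
 1-\big(1-\tfrac\alpha k\big)^k-o(1)\le \ex_k(n,P_{\alpha n})\Big/\binom nk\le\alpha+o(1)\,,
\end{equation}
where the upper bound also holds for tight cycles of length divisible by $k$. The recent proof of Kalai's conjecture, found by GPT-6 Astra and presented by Mubayi and Verstra\"ete~\cite{MV}, gives $\ex_k(n,P_\ell)\le\frac{\ell-k}{k}\binom n{k-1}$ for all $\ell\ge k$. For $\ell=\alpha n$ this is again the upper bound in~\eqref{eq:old}.

The authors of~\cite{ABCM} asked for the limit of $\ex_3(n,P_{\alpha n})/\binom n3$, and expected this to be hard even for one value of $\alpha$. Lang, Schacht and Volec~\cite{LSV} proved that a $3$-graph of density $5/8+o(1)$ has a tightly connected matching with $n/4$ edges, which was the key to their Dirac-type theorem for tight Hamilton cycles. With the tools of~\cite{ABCM} it follows that the limit is $5/8$ when $\alpha=3/4$. We know of no other $\alpha\in(0,1)$ for which the limit had been found.

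Our first result lowers the upper bound in~\eqref{eq:old} for $k=3$ and every $\alpha\in(0,1)$.

\begin{theorem}\label{thm:main}
For every $\delta>0$ there is an integer $n_*$ such that the following holds for all $\alpha\in[0,1]$. If $G$ is a $3$-graph on $n\ge n_*$ vertices with
\[e(G)\ge\Big(\alpha-\tfrac29\alpha^2(1-\alpha)+\delta\Big)\binom n3\,,\]
then $G$ contains $C_\ell$ for every $\ell$ divisible by $3$ with $6\le\ell\le\alpha n$.
\end{theorem}

To describe the lower bound, write $L>3/2$ as $L=2m+3+\theta$ with an integer $m\ge0$ and $-3/2<\theta\le1/2$, and set
\begin{equation}\label{eq:D}
 D(L):=\begin{cases}4m-\theta(3+\theta)^2&\text{if }\theta\le0\,,\\ 4m+18\theta-6\theta^2-\theta^3&\text{if }\theta\ge0\,,\end{cases}
 \qquad f(\alpha):=\alpha-\Big(\frac\alpha3\Big)^3D\Big(\frac3\alpha\Big)\,.
\end{equation}
In Section~\ref{sec:LB} we give $P_{\alpha n}$-free $3$-graphs of density $f(\alpha)-o(1)$. They show that Theorem~\ref{thm:main} is best possible whenever $3/\alpha$ is an odd integer, and that for all $\alpha\in(0,1)$
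\begin{equation}\label{eq:sandwich}
 \alpha-\tfrac29\alpha^2-\tfrac1{67}\alpha^3-o(1)\le\ex_3(n,P_{\alpha n})\Big/\binom n3\le\alpha-\tfrac29\alpha^2+\tfrac29\alpha^3+o(1)\,.
\end{equation}
In particular neither side of~\eqref{eq:old} has the right second term. Our second result solves the problem of~\cite{ABCM} on infinitely many intervals.

\begin{theorem}\label{thm:exact}
There is a constant $\theta_0>0$ such that the following holds. If $\alpha\in(0,1)$ and $3/\alpha$ differs from an odd integer by less than $\theta_0$, then
\[\ex_3(n,P_{\alpha n})=\big(f(\alpha)+o(1)\big)\binom n3\,.\]
The same formula holds for $\ex_3(n,C_\ell)$ when $\ell=\alpha n+o(n)$ is divisible by $3$.
\end{theorem}

For example, the limit is $71/125$ at $\alpha=3/5$ and $139/343$ at $\alpha=3/7$. For $\alpha$ close to $1$ it is $1-3\alpha^2(1-\alpha)$, which confirms a suggestion made in~\cite{ABCM}. We believe that the limit is $f(\alpha)$ for every $\alpha$, but we do not prove this; in particular Theorem~\ref{thm:exact} does not cover $\alpha=3/4$.

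Our third result holds in all uniformities. Together with the lower bound in~\eqref{eq:old}, which is at least $\alpha-\alpha^2/2-o(1)$, it determines the order of the second term.

\begin{theorem}\label{thm:allk}
For every $\delta>0$ and $k\ge3$ there is an integer $n_*$ such that the following holds for all $\alpha\in[0,\frac12]$. If $G$ is a $k$-graph on $n\ge n_*$ vertices with $e(G)\ge\big(\alpha-\frac{\alpha^2}{6000k^3}+\delta\big)\binom nk$, then $G$ contains $C_\ell$ for every $\ell$ divisible by $k$ with $2k\le\ell\le\alpha n$.
\end{theorem}

\subsection{Costs}

The regular slices of~\cite{ABCM} reduce all three theorems to statements about hypergraphs whose tight components have no large fractional matching. The upper bound in~\eqref{eq:old} follows by applying to each component an inequality between its edges and its shadow (see also Frankl~\cite{Frankl}). Cliques attain this inequality, so no argument which treats the components separately can do better. Moreover, by placing cliques on the lines of a blown-up projective plane one obtains density $\alpha-O(\alpha^2)$ with arbitrarily many components through each vertex. The shifting argument of~\cite{LSV}, which moves one component in one direction and all the others in the opposite direction, does not seem to apply here.

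We instead share out the total slack in the shadow inequalities among the vertices, and call the share of a vertex its \emph{cost}. The link of a vertex of low cost is close to a partition of the vertex set into cliques. A Cauchy--Schwarz argument, in the spirit of Fisher's inequality, shows that two such vertices have almost the same partition. This confines the vertices of low cost to a small set.

Fractional covers were used in a related setting by Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov~\cite{AFHRRS}, and the idea of comparing edges of a maximum matching appears in~\cite{LM,LSV}. Apart from linear programming duality, the only result we quote is Lemma~\ref{lem:reduce}.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} sets up notation and Section~\ref{sec:LB} gives the constructions. In Section~\ref{sec:def} we state three lemmas on hypergraphs with small components and deduce the theorems from them. The lemma for general $k$ is proved in Section~\ref{sec:allk}; this short proof also introduces the method. Section~\ref{sec:costs} develops costs for $3$-graphs, and Sections~\ref{sec:deflemma} and~\ref{sec:exact} prove the other two lemmas. Open problems are collected in Section~\ref{sec:conclude}.

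\section{Preliminaries}\label{sec:prelim}

Let $H$ be a $k$-graph on $V$. Its \emph{tight components} are the classes of the equivalence relation on edges generated by sharing $k-1$ vertices. A \emph{fractional matching} gives non-negative weights to edges so that the total at each vertex is at most $1$. For real $s>0$ we call $H$ \emph{$s$-bounded} if no tight component has a fractional matching of total weight greater than $s$.

When $H$ is $s$-bounded we give each vertex \emph{mass} $1/s$. Thus a set $U$ of ordered $j$-tuples has mass $\ms U:=|U|/s^j$, and $\int_U\phi$ means $s^{-j}\sum_{u\in U}\phi(u)$. We always write $L:=\ms V$. Masses of sets of pairs or edges count all orderings.

We refer to the tight components as \emph{colours}. All edges through a given $(k-1)$-set have the same colour, and we give this colour to the $(k-1)$-set. Tuples of length $k-1$ which lie in no edge, including those with a repeated vertex, are \emph{uncoloured}.

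For each colour $c$ fix a maximum fractional matching and a minimum fractional vertex cover $w=w_c\colon V\to[0,1]$. So every edge $e$ of colour $c$ has $w(e):=\sum_{v\in e}w(v)\ge1$, and by duality $\int_Vw\le1$. We call $w(v)$ the \emph{weight} of $v$, and $K=K_c:=\{v:w(v)>0\}$ the \emph{kernel} of $c$. Let $\mu(e)$ be the value of the fractional matching on $e$ divided by $s$, and call $e$ a \emph{matching edge} if $\mu(e)>0$. Then $\sum_e\mu(e)\le1$. By complementary slackness, every matching edge has $w(e)=1$, and
\begin{equation}\label{eq:sat}
 \int_U\phi=\sum_e\mu(e)\sum_{v\in e\cap U}\phi(v)\qquad\text{for all $U\subset K$ and all $\phi$}\,.
\end{equation}
In particular $\ms K\le k$.

If $\Gamma$ is a symmetric set of ordered pairs, let $T(\Gamma)$ be the mass of the ordered triples all of whose pairs lie in $\Gamma$. Since $\mathrm{tr}\,M^3\le(\mathrm{tr}\,M^2)^{3/2}$ for real symmetric matrices $M$,
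\begin{equation}\label{eq:KK}
 T(\Gamma)\le\ms\Gamma^{3/2}\,.
\end{equation}
Finally, we put $g(x):=x^2(3-x)$ and $x_+:=\max(x,0)$. We omit floors and ceilings when they do not matter.

\section{Lower bounds}\label{sec:LB}

Partition $n$ vertices into classes $V_1,\dots,V_q$, and let a triple be an edge if the first class which it meets contains at least two of its vertices. For $q=2$ this construction appears in~\cite{ABCM,HZ,LSV}, and we simply iterate it.

Every pair inside an edge has the same first class as the edge. Hence all edges of a tight path have the same first class $V_i$. Among any three consecutive vertices of the path two lie in $V_i$, so the path has at most $\frac32|V_i|+2$ vertices. If $i=q$ it has at most $|V_q|$ vertices.

Let $L=3/\alpha$ and measure sizes in units of $n/L$. Suppose that $V_i$ has size $x_i$ and that the later classes have total size $b_i$. The density of the construction is $o(1)$ plus
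\[\frac1{L^3}\sum_i\big(x_i^3+3x_i^2b_i\big)=\alpha-\frac1{L^3}\sum_i\big(g(x_i)+3b_ix_i(2-x_i)\big)\,,\]
because $L^2=\sum_i(x_i^2+2x_ib_i)$. Write $L=2m+3+\theta$ as in~\eqref{eq:D}, and begin with $m$ classes of size $2$. If $\theta\le0$, finish with one class of size $3+\theta$. If $\theta>0$, finish with a class of size $\theta$ followed by a class of size $3$. In both cases the last sum is $D(L)$, and every tight path has at most $\alpha n+O(1)$ vertices. After isolating $O(1)$ vertices we obtain
\begin{equation}\label{eq:lower}
 \ex_3(n,P_{\alpha n})\ge\big(f(\alpha)-o(1)\big)\binom n3\,.
\end{equation}

If $L$ is an odd integer then $D(L)=2(L-3)$, so $f(\alpha)=\alpha-\frac29\alpha^2(1-\alpha)$. In general $D(L)-2L$ equals $-(1+\theta)(2+\theta)(3+\theta)$ for $\theta\le0$ and $-6+16\theta-6\theta^2-\theta^3$ for $\theta\ge0$. Both are less than $2/5$ in the relevant range, which gives the lower bound in~\eqref{eq:sandwich}.

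\section{Deficiency}\label{sec:def}

The \emph{deficiency} of an $s$-bounded $k$-graph $H$ is
\[\df(H):=kL^{k-1}-k!\,e(H)/s^k\,.\]
The upper bound in~\eqref{eq:old} corresponds to the inequality $\df(H)\ge0$. We improve this in three ways.

\begin{lemma}[Deficiency Lemma]\label{lem:def}
Every $s$-bounded $3$-graph $H$ has $\df(H)\ge2(L-3)$. Equivalently, if $H$ has $n$ vertices then $6e(H)\le3sn^2-2s^2n+6s^3$.
\end{lemma}

\begin{lemma}[Exact Deficiency Lemma]\label{lem:exact}
There is a constant $\theta_0>0$ such that every $s$-bounded $3$-graph $H$ with $L=2m+3+\theta$, where $m\ge0$ is an integer and $|\theta|\le\theta_0$, has $\df(H)\ge D(L)$.
\end{lemma}

\begin{lemma}\label{lem:allk}
For $k\ge3$, every $s$-bounded $k$-graph $H$ has $\df(H)\ge\frac1{1000k}(L-k-2)L^{k-3}$.
\end{lemma}

To pass from these lemmas to cycles we use the following consequence of the Regular Slice Lemma and the Cycle Embedding Lemma of~\cite{ABCM}. The $k$-graph $R$ is the $d$-reduced $k$-graph of a regular slice, obtained as in Section~5 of that paper.

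\begin{lemma}[\cite{ABCM}]\label{lem:reduce}
For $k\ge3$ and $\gamma>0$, and every $k$-graph $G$ on sufficiently many vertices $n$, there is a $k$-graph $R$ on $t\ge1/\gamma$ vertices with $e(R)/\binom tk\ge e(G)/\binom nk-\gamma$ and the following property. If a tight component of $R$ has a fractional matching of total weight $\nu$, then $G$ contains $C_\ell$ for every $\ell$ divisible by $k$ with $2k\le\ell\le(1-\gamma)k\nu n/t$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:exact} and~\ref{thm:allk}]
Suppose that $G$ has no $C_\ell$ for some $\ell$ divisible by $k$ with $2k\le\ell\le\alpha n$. Take $\gamma$ small, let $R$ be given by Lemma~\ref{lem:reduce}, and put $\alpha':=\alpha/(1-\gamma)$. Then $R$ is $s$-bounded for $s=\alpha't/k$, and $L=k/\alpha'$. As $e(R)/\binom tk\le k!\,e(R)/t^k+k^2/t$, we obtain
\begin{equation}\label{eq:transfer}
 e(G)\Big/\binom nk\le\alpha'-\Big(\frac{\alpha'}k\Big)^k\df(R)+(k^2+1)\gamma\,.
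\end{equation}
For $k=3$, Lemma~\ref{lem:def} bounds the first two terms by $\alpha'-\frac29\alpha'^2(1-\alpha')$. For general $k$, Lemma~\ref{lem:allk} bounds them by
\[\alpha'-\frac{\alpha'^2}{1000k^3}\Big(1-\frac{k+2}k\alpha'\Big)\,,\]
and $1-\frac{k+2}k\alpha\ge\frac16$ for $\alpha\le\frac12$. Both bounds are uniformly continuous on $[0,2]$, so taking $\gamma$ small in terms of $\delta$ and $k$ proves Theorems~\ref{thm:main} and~\ref{thm:allk}.

In the setting of Theorem~\ref{thm:exact}, apply~\eqref{eq:transfer} with a number slightly larger than $\alpha$ in place of $\alpha$, and use Lemma~\ref{lem:exact} and the continuity of $f$. This gives the upper bound for cycles. The lower bound for paths is~\eqref{eq:lower}. Since $C_\ell$ contains $P_\ell$, the theorem follows.
\end{proof}

\section{All uniformities}\label{sec:allk}

\begin{proof}[Proof of Lemma~\ref{lem:allk}]
Put $\zeta:=1/(8k)$ and $\delta:=1/(1000k^2)$. For a $(k-1)$-tuple $S$ of colour $c$, let $\waste(S):=1-\int_Zw_c$, where $Z$ is the set of vertices which extend $S$ to an edge. Note that $\waste(S)\ge\int_{V\setminus Z}w_c$. Uncoloured tuples have waste $1$. For a $(k-2)$-tuple $\sigma$ define
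\[\cost(\sigma):=\int_{x\in V}\waste(\sigma x)+\frac1k\int_{(x,z):\,\sigma xz\in H}\big(w(\sigma xz)-1\big)\,,\]
where $w$ is the cover belonging to the colour of the edge. On integrating over $\sigma$ the terms involving $w$ cancel by symmetry, so $\df(H)=k\int\cost(\sigma)$. Call $\sigma$ \emph{cheap} if $\cost(\sigma)\le\delta$. It suffices to show that for each $(k-3)$-tuple $\tau$, the set $C$ of vertices $y$ with $\tau y$ cheap has mass at most $k+2$.

Let $\sigma$ be cheap. For a colour $c$ let $N_c(\sigma)$ be the set of $x$ for which $\sigma x$ has colour $c$. We call $Q:=\{x\in N_c(\sigma):w_c(x)\ge\zeta\}$ a \emph{part} of $\sigma$ if $\ms Q\ge1/2$. Parts lie in kernels, so they have mass at most $k$.

We claim that $\waste(\sigma x)\ge1/4$ for every $x$ which lies in no part, so that such vertices have mass at most $4\delta$. We may assume that $x\in N_c(\sigma)$ for some $c$. If $\ms Q<1/2$ then $\int_{N_c(\sigma)}w\le\frac12+k\zeta=\frac58$, and the claim holds. Otherwise $w(x)<\zeta$. Let $X$ be the set of vertices in $N_c(\sigma)$ of weight at least $\max(1-w(\sigma)-\zeta,2\zeta)$. Each pair in $X^2$ contributes at least $\zeta/k$ to the cost of $\sigma$, whether or not it extends $\sigma$ to an edge. As $\zeta/(4k)>\delta$, we have $\ms X\le1/2$. Every $z$ with $\sigma xz\in H$ lies in $X$ or has weight less than $2\zeta$. These vertices have total weight at most $\frac12+2k\zeta=\frac34$, as claimed.

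Now let $y,y'\in C$. Let $Y$ be the set of vertices which do not lie in a part of $\tau y$ and a part of $\tau y'$ of the same colour. We show that $\ms Y<1$. If $Q$ and $Q'$ are parts of $\tau y$ and $\tau y'$ of the same colour, then $\waste(\tau y'x)\ge\zeta\ms{Q\setminus Q'}$ for all $x\in Q'$. So the sets $Q\setminus Q'$ have total mass at most $2\delta/\zeta$, and likewise the sets $Q'\setminus Q$. The remaining parts lie in $Y$, and each of $\tau y$, $\tau y'$ has at most $2\ms Y$ of them. If $\ms Y\ge1$, their pairwise intersections cover mass at least $\ms Y-8\delta-4\delta/\zeta\ge\ms Y/2$. By Cauchy--Schwarz, the pairs $(x,z)$ which lie inside one of these intersections have mass at least $1/16$. For such a pair, $\tau yxz$ and $\tau y'xz$ are not both edges, since $\tau xz$ has at most one colour. So $2\delta\ge\zeta/16$, a contradiction.

Put $u:=\ms C$. We have shown that the triples $(y,y',x)\in C^3$ for which $\tau yx$ and $\tau y'x$ have a common colour have mass at least $u^2(u-1)$. For $x\in C$ every set $N_c(\tau x)$ has mass at most $k+4\delta$, so these triples have mass at most $u^2(k+1)$. Hence $u\le k+2$.
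\end{proof}

\section{Costs in $3$-graphs}\label{sec:costs}

From now on $H$ is an $s$-bounded $3$-graph. We need a more careful notion of cost, which replaces that of the previous section. Throughout, $\lambda:=17/20$.

\subsection{Kernels}

Fix a colour $c$, which we omit from the notation when it is clear. Let
\[A:=\{v:w(v)\ge\tfrac12\}\,,\qquad A^+:=\{v:w(v)>\tfrac12\}\,,\qquad X:=\{v:w(v)=1\}\,,\]
and put $\kappa:=\ms K$ and $\eta:=(\kappa-2)_+$. We call the vertices of $K\setminus A$ \emph{light}. A pair or an edge of colour $c$ is \emph{inner} if it lies in $K$.

\begin{fact}\label{fact:kernel}
We have $\ms A+\ms{A^+}\le2$, $\ms A+\kappa\le4$ and $\kappa+2\ms X\le3$, and hence $\eta\le2-\ms A$. The matching edges which are not inner have total $\mu$-value at most $\min(1,3-\kappa)=1-\eta$, and each contains at most one light vertex.
\end{fact}

\begin{proof}
The three weights on a matching edge $e$ sum to $1$. Therefore $|e\cap A|+|e\cap A^+|\le2$, $|e\cap A|+|e\cap K|\le4$ and $|e\cap K|+2|e\cap X|\le3$. If $e$ is not inner then $|e\cap K|\le2$ and $e$ meets $A$. Now apply~\eqref{eq:sat}.
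\end{proof}

Let $N_c(y)$ be the set of $x$ such that $xy$ has colour $c$. For $Q\subset N_c(y)$ and $x\in N_c(y)$, let
\[\deg_y(x,Q):=\ms{\{z\in Q:xyz\in H\}}\qquad\text{and}\qquad e_y(Q):=\int_{x\in Q}\deg_y(x,Q)\,.\]
Write $N=N_c(y)$. For $y\in K$ we define
\[i(y):=\ms{N\cap K}\,,\qquad\own(y):=3i(y)-e_y(N\cap K)\,,\qquad p(y):=\max\big(\eta,1-i(y)\big)\,.\]
Since $\own(y)\ge i(y)(3-i(y))$ and $i(y)\le\kappa$, checking the cases $i(y)\le1$, $1\le i(y)\le2$ and $i(y)>2$ gives
\begin{equation}\label{eq:own}
 \own(y)\ge2-2p(y)\,.
\end{equation}
Let $I_c:=\int_K\own$. If the inner pairs of colour $c$ have mass $\pi_c$, then~\eqref{eq:KK} gives
\begin{equation}\label{eq:I}
 I_c\ge3\pi_c-\pi_c^{3/2}=g(\sqrt{\pi_c})\,.
\end{equation}

\subsection{Costs and parts}

The \emph{cost of $y$ in colour $c$} is
\[\cost_c(y):=\own(y)+\lambda p(y)\ms{N\setminus K}\]
if $y\in K$, and
\[\cost_c(y):=6\ms{N\cap K}-3e_y(N\cap K)-\lambda\int_{N\cap K}p+3\int_{x\in N\setminus K}\big(1-\deg_y(x,N)\big)\]
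if $y\notin K$. The terms involving $p$ are payments from vertices outside the kernel to their neighbours inside it, and they cancel on integration. Sorting the pairs and edges of colour $c$ by their number of vertices in $K$, we see that $\df_c:=\int_V\cost_c$ is three times the mass of the pairs of colour $c$, minus the mass of the edges of colour $c$. Let $\cost(y)$ be $\sum_c\cost_c(y)$ plus three times the mass of the $x$ with $xy$ uncoloured. Then
\begin{equation}\label{eq:total}
 \df(H)=\int_V\cost\,.
\end{equation}

A vertex $y$ has at most one \emph{part} of colour $c$, defined as follows.
\begin{itemize}
\item If $y\in K$ and $i(y)>2$, then $N\cap K$ is an \emph{inner part} of $y$, with \emph{capacity} $\kappa$.
\item If $y\notin K$ and $\ms{N\cap A}>8/5$, then $N\cap A$ is an \emph{outer part} of $y$, with \emph{capacity} $2$.
\end{itemize}
A part $Q$ with capacity $\gamma$ satisfies $8/5<\ms Q\le\gamma$ and $2\le\gamma\le3$. Its \emph{loss} is
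\begin{equation}\label{eq:loss}
 F_c(y):=3\ms Q-\frac3\gamma e_y(Q)=3\ms Q\Big(1-\frac{\ms Q}\gamma\Big)+\frac3\gamma\big(\ms Q^2-e_y(Q)\big)\,.
\end{equation}
If $y$ has no part of colour $c$ we set $F_c(y):=0$. Let $J_c(y)$ be the set of vertices of $N$ which are not in a part of $y$.

\begin{lemma}[Cost Lemma]\label{lem:cost}
For every vertex $y$ and colour $c$ we have
\[\cost_c(y)\ge\min\big(2,\;F_c(y)+\lambda\ms{J_c(y)}\big)\,.\]
If $y$ has an outer part $Q$ of colour $c$, then also $\cost_c(y)\ge(3-\lambda)\big(2\ms Q-e_y(Q)\big)$.
\end{lemma}

\begin{proof}
Put $b:=\ms{N\setminus K}$. Suppose first that $y\in K$, and write $i=i(y)$. If $1\le i\le2$ then $\own(y)\ge2$. If $i<1$ then
\[\cost_c(y)\ge i(3-i)+\lambda(1-i)b\ge2i+(1-i)\lambda(i+b)\,,\]
which is a convex combination of $2$ and $\lambda\ms{J_c(y)}$. If $i>2$ then $\eta=\kappa-2>0$ and $1/\eta\ge3/\kappa$, so
\[\cost_c(y)=(1-\eta)i+\big(\kappa i-e_y(N\cap K)\big)+\lambda\eta b\ge2(1-\eta)+\eta\big(F_c(y)+\lambda b\big)\,.\]
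This is again a convex combination of the required kind.

Now suppose that $y\notin K$. Let $Q:=N\cap A$, $a:=\ms Q$ and $\xi:=|1-a|$, and let $M$ be the set of light vertices in $N$. Put
\[\beta:=2a-e_y(Q)=\int_{x\in Q}\big(2-\deg_y(x,Q)\big)\ge a(2-a)\,.\]
For $x\in M$ let $t(x):=1-\deg_y(x,N\cap K)$. If $x\in M$ and $xyz\in H$, then $w(z)\ge1-w(x)$, so $z\in N\cap A^+$. By Fact~\ref{fact:kernel} we have $\ms{N\cap A^+}\le\min(a,2-a)$. Hence $t(x)\ge\xi$ and
\[6\ms{N\cap K}-3e_y(N\cap K)=3\beta+6\int_Mt\,.\]
For $x\in N\cap K$ we have $i(x)\ge\deg_y(x,N\cap K)$. Together with $\eta\le2-\ms A$ this gives
\begin{equation}\label{eq:p}
 p(x)\le2-\deg_y(x,Q)\quad\text{for }x\in Q\,,\qquad p(x)\le\eta+t(x)\quad\text{for }x\in M\,.
\end{equation}
If $x\in N\setminus K$ and $xyz\in H$ then $z\in N\cap X$. Therefore
\begin{equation}\label{eq:outer}
 \cost_c(y)\ge(3-\lambda)\beta+\int_M\big((6-\lambda)t-\lambda\eta\big)+3\big(1-\ms{N\cap X}\big)b\,.
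\end{equation}

Suppose that $\ms{N\cap X}>0.7$. By Fact~\ref{fact:kernel} we have $\eta=0$ and $0.7\le a\le1.3$. The first bound in~\eqref{eq:p} can now be halved, and so $\cost_c(y)\ge(3-\lambda/2)\cdot0.91>2$. In this case $y$ has no part of colour $c$.

We may therefore assume that the last term of~\eqref{eq:outer} is at least $\lambda b$. Put $h:=\lambda(1+\eta)\le1.7$ and $\psi(u):=(h-5u)_+$. Then
\[\cost_c(y)\ge(3-\lambda)\beta+\lambda\big(\ms M+b\big)-\int_M\psi(t)\,.\]
If $a>8/5$ then $5\xi>h$, so the integral vanishes. Both assertions follow, because $F_c(y)=\frac32\beta$. If $a\le8/5$, it remains to prove that
\begin{equation}\label{eq:need}
 \int_M\psi(t)\le(3-\lambda)a(2-a)-\lambda a=a(3.45-2.15a)\,.
\end{equation}
The right-hand side is non-negative, so we may assume that $5\xi<h$.

For a matching edge $e$, let $\rho(e)$ be the total $\mu$-value of the matching edges whose largest weight is at most that of $e$. Suppose that $e$ is inner and $x\in e\cap M$. Then every weight on $e$ is less than $1-w(x)$. Each matching edge has at most one vertex of weight at least $1-w(x)$, so by~\eqref{eq:sat} these vertices have mass at most $1-\rho(e)$. Thus $t(x)\ge\max(\rho(e),\xi)$. Since $\psi$ is non-increasing, \eqref{eq:sat} and Fact~\ref{fact:kernel} give
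\[\int_M\psi(t)\le(1-\eta)h+3\int_0^\infty\psi\big(\max(u,\xi)\big)\,du=(1-\eta)h+0.3h^2-7.5\xi^2\,.\]
Here $(1-\eta)h+0.3h^2=1.06675+0.4335\eta-0.63325\eta^2<1.15$. The right-hand side of~\eqref{eq:need} is at least $1.3-0.85\xi-2.15\xi^2$. As $0.15-0.85\xi+5.35\xi^2>0$ for all $\xi$, this proves~\eqref{eq:need}.
\end{proof}

In particular all costs are non-negative. We now call $y$ \emph{cheap} if $\cost(y)<2$. Let $J(y)$ be the set of all vertices which lie in no part of $y$. By Lemma~\ref{lem:cost},
\begin{equation}\label{eq:cheap}
 \cost(y)\ge\lambda\ms{J(y)}+\sum_cF_c(y)\qquad\text{for every cheap $y$}\,.
\end{equation}

\subsection{Comparing two vertices}

The next lemma is where different components interact.

\begin{lemma}[Agreement Lemma]\label{lem:agree}
Let $y$ and $y'$ be cheap. Let $Y$ be the set of vertices which do not lie in a part of $y$ and a part of $y'$ of the same colour. Then $\cost(y)+\cost(y')\ge\frac45\ms Y$.
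\end{lemma}

\begin{proof}
Call a part of one of the two vertices \emph{shared} if the other vertex has a part of the same colour. Let $Q$ and $Q'$ be shared parts of $y$ and $y'$ of the same colour, and let $\gamma'$ be the capacity of $Q'$. Then
\begin{equation}\label{eq:shared}
 \ms{Q\setminus Q'}\le\kappa-\ms{Q'}\le3\ms{Q'}\big(1-\ms{Q'}/\gamma'\big)\,.
\end{equation}
The second inequality is clear if $Q'$ is inner. If $Q'$ is outer it follows from $\kappa\le4-\ms{Q'}$ and $\ms{Q'}>8/5$.

Let $Q_1,Q_2,\dots$ be the unshared parts of $y$. They lie in $Y$. Let $\gamma_i$ be the capacity of $Q_i$ and put $\phi_i:=\ms{Q_i}/\gamma_i$. Define $\phi\colon Y\to[0,1]$ to be $\phi_i$ on $Q_i$ and $0$ elsewhere, and put $\Lambda:=\int_Y(1-\phi)$. Define $Q_j'$, $\gamma_j'$, $\phi_j'$, $\phi'$ and $\Lambda'$ in the same way for $y'$. We have
\[\Lambda=\ms{J(y)}+\sum_{Q\text{ shared}}\ms{Q\setminus Q'}+\sum_i\ms{Q_i}(1-\phi_i)\,.\]
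So by~\eqref{eq:shared}, the terms $\lambda\ms{J(y)}$ and $\lambda\ms{J(y')}$, together with the first terms on the right of~\eqref{eq:loss} for all parts of $y$ and $y'$, add up to at least $\lambda(\Lambda+\Lambda')$.

Let $a_{ij}:=\ms{Q_i\cap Q_j'}$. The colours of $Q_i$ and $Q_j'$ differ, so no pair inside $Q_i\cap Q_j'$ forms an edge with both $y$ and $y'$. Each such pair therefore contributes at least $\min(3/\gamma_i,3/\gamma_j')\ge6/(\gamma_i\gamma_j')$ to one of the second terms in~\eqref{eq:loss}. By~\eqref{eq:cheap},
\[\cost(y)+\cost(y')\ge\lambda(\Lambda+\Lambda')+6\sum_{i,j}\frac{a_{ij}^2}{\gamma_i\gamma_j'}\,.\]
If $\Lambda+\Lambda'\ge\ms Y$ we are done. Otherwise write $\Lambda+\Lambda'=(1-r)\ms Y$ with $0<r\le1$. Then
\[\sum_{i,j}a_{ij}\phi_i\phi_j'=\int_Y\phi\phi'\ge\int_Y(\phi+\phi'-1)=r\ms Y\]
and
\[\sum_{i,j}\gamma_i\gamma_j'\phi_i^2\phi_j'^2=\big(\ms Y-\Lambda\big)\big(\ms Y-\Lambda'\big)\le\tfrac14(1+r)^2\ms Y^2\,.\]
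Cauchy--Schwarz now gives
\[\cost(y)+\cost(y')\ge\lambda(1-r)\ms Y+\frac{24r^2}{(1+r)^2}\,.\]

We claim that $24r^2/(1+r)^2\ge(17r-1)/4$ on $[0,1]$. This is equivalent to $(63-17r)r^2-15r+1\ge0$. For $r\le1/4$ it follows from $15^2<4\cdot58.75$, and for $r\ge1/4$ from $46r^2-15r+1>0$. Thus with $z:=\min(\ms Y,5)$ we have
\[\cost(y)+\cost(y')\ge\tfrac{17}{20}(1-r)z+\tfrac1{20}(17r-1)z=\tfrac45z\,.\]
The left-hand side is less than $4$, so $z=\ms Y$.
\end{proof}

\section{Proof of the Deficiency Lemma}\label{sec:deflemma}

For $U\subset V$ let $\gain(U):=\int_U(2-\cost)_+$. By~\eqref{eq:total} we have $\df(H)\ge2L-\gain(V)$, so we must show that $\gain(V)\le6$. We call an inner part of mass at least $12/5$ a \emph{clique}.

\begin{lemma}\label{lem:gain}
Let $y_0$ be a vertex of minimum cost $c_*$, and suppose that $c_*<2$.
\begin{enumerate}[label=\rm(\alph*)]
\item If $y_0$ has at least two cliques, then $\gain(V)<5.9$.
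\item Otherwise, let $K_0$ be the kernel of the colour of its clique, or $K_0=\emptyset$ if it has none. Then $\gain(V\setminus K_0)\le2.4c_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Q_1$ and $Q_2$ be cliques of $y_0$, of colours $1$ and $2$ and masses $d_1$ and $d_2$. From $\sum_jd_j(3-d_j)\le c_*<2$ we get $d_1+d_2>5$. Since $Q_1$ and $Q_2$ are disjoint, $z:=\ms{K_1\cap K_2}\le6-d_1-d_2<1$.

For $j=1,2$ we have $\ms{A_j}\le4-12/5=8/5$ by Fact~\ref{fact:kernel}, so no vertex outside $K_j$ has a part of colour $j$. By Lemma~\ref{lem:agree}, every cheap $y$ therefore satisfies
\[2\cost(y)\ge\cost(y)+c_*\ge\tfrac45\sum_{j:\,y\notin K_j}d_j\,.\]
In particular all cheap vertices lie in $K_1\cup K_2$. If $c_*\ge1.04$ then $\gain(V)\le6\cdot0.96$. Otherwise $d_1,d_2>2.6$, and each vertex lying in exactly one of the two kernels has cost at least $1.04$. Then $\gain(V)\le0.96(6-2z)+2z<5.9$.

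(b) Let $Q$ be an outer part of $y_0$, of colour $c$. By~\eqref{eq:own} and~\eqref{eq:p},
\[\gain(Q)\le2\int_Qp\le2\big(2\ms Q-e_{y_0}(Q)\big)=\tfrac43F_c(y_0)\,.\]
Also $\gain(J(y_0))\le(2-c_*)\ms{J(y_0)}$. If $y_0$ has no inner part other than its clique, then~\eqref{eq:cheap} gives $\gain(V\setminus K_0)\le2c_*/\lambda\le2.4c_*$.

An inner part which is not a clique has mass between $2$ and $2.4$, and so contributes at least $1.44$ to $c_*$. Hence there is at most one such part. If there is one, then $2-c_*\le0.56$, and $\gain(V\setminus K_0)\le\frac43c_*+0.56\cdot2.4\le2.4c_*$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:def}]
If no vertex is cheap then $\gain(V)=0$. Otherwise we apply Lemma~\ref{lem:gain}. In case~(a) we are done, and in case~(b) we have
\begin{equation}\label{eq:gain}
 \gain(V)\le\ms{K_0}(2-c_*)+2.4c_*\le6-0.6c_*\,.\qedhere
\end{equation}
\end{proof}

\section{Proof of the Exact Deficiency Lemma}\label{sec:exact}

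Suppose for a contradiction that $L=2m+3+\theta$ and $\df(H)<D(L)$, where $|\theta|\le\theta_0$. By Lemma~\ref{lem:def} we have $\theta\ne0$. In this section $O(x)$ denotes a quantity of absolute value at most $C|x|$ for an absolute constant $C$. In particular $C$ does not depend on $m$. We take $\theta_0$ small compared with all these constants.

We first show that $H$ resembles the construction of Section~\ref{sec:LB}, and then treat the two signs of $\theta$ separately.

\subsection{The approximate structure}

Since $D(L)\le4m+18|\theta|$, we have $\int_V(2-\cost)\ge6-20|\theta|$. So case~(b) of Lemma~\ref{lem:gain} applies. By~\eqref{eq:gain} we have $c_*=O(\theta)$, and hence $\int_{K_0}(2-\cost)\ge6-O(\theta)$. It follows that
\begin{equation}\label{eq:K0}
 \ms{K_0}=3-O(\theta)\qquad\text{and}\qquad\int_{K_0}\cost=O(\theta)\,.
\end{equation}

The vertex $y_0$ has a single inner part, of mass $3-O(\theta)$, whose colour we call $0$. By~\eqref{eq:cheap} we have $\ms{J(y_0)}=O(\theta)$, and the outer parts $Q$ of $y_0$ satisfy
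\[\sum_Q\big(2-\ms Q\big)=O(\theta)\qquad\text{and}\qquad\sum_Q\big(4-e_{y_0}(Q)\big)=O(\theta)\,.\]
Comparing with $L$, we see that there are exactly $m$ outer parts. We call their colours $1,\dots,m$ the \emph{hub colours}.

For a hub colour $j$, define $\eps_j\in[0,2]$ so that the pairs of colour $j$ inside $A_j$ have mass $(2-\eps_j)^2$. Then $\eps:=\sum_j\eps_j=O(\theta)$. Since $\ms{A_j}\ge2-\eps_j$, Fact~\ref{fact:kernel} gives
\[\ms{K_j}\le2+\eps_j\,,\qquad\ms{K_j\setminus A_j}\le2\eps_j\,,\qquad\ms{A_j^+}\le\eps_j\,.\]
As $g(2+u)=4-3u^2-u^3$, it follows from~\eqref{eq:I} that
\begin{equation}\label{eq:hubs}
 \sum_{j=1}^mI_j\ge4m-4\eps^2\,.
\end{equation}
Let $K':=K_0\setminus\bigcup_{j=1}^mA_j$ and $K'':=K_0\setminus\bigcup_{j=1}^mK_j$, so that $\ms{K''}\ge\ms{K'}-2\eps$.

Call $y\in K_0$ \emph{good} if $\cost(y)<1$. By~\eqref{eq:K0} the good vertices have mass $3-O(\theta)$. For a good $y$, Lemma~\ref{lem:agree} applied to $y$ and $y_0$ gives $\ms Y<8/5$. Every part has mass greater than $8/5$, so $y$ has parts in precisely the colours $0,1,\dots,m$. An inner part of a hub colour $j$ would cost at least $(2+\eps_j)(1-\eps_j)>1$. Hence the parts of $y$ in the hub colours are outer, and $y\in K''$.

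For any $y\notin K_j$, put $a_j(y):=\ms{N_j(y)\cap A_j}$ and $\beta_j(y):=2a_j(y)-e_y(N_j(y)\cap A_j)\ge0$. The subtracted term is at most $a_j(y)^2$ and at most $(2-\eps_j)^2$, and so also at most $a_j(y)(2-\eps_j)$. Thus
\begin{equation}\label{eq:beta}
 \beta_j(y)\ge\tfrac85\max\big(2-a_j(y),\,\eps_j\big)\qquad\text{for every good $y$}\,.
\end{equation}

\subsection{The case $\theta<0$}

Let $r:=\min(\ms{K'},3+\theta)=3-O(\theta)$. Consider a good vertex $y$. Let $d$ be the mass of its inner part, and put $x:=\sum_j(2-a_j(y))$. The parts of $y$ are disjoint, so $d\le L-\sum_ja_j(y)=3+\theta+x$. The inner part meets $A_j$ in mass at most $2-a_j(y)$, so also $d\le\ms{K'}+x$. Hence $d\le r+x$, and $d(3-d)\ge r(3-r)-3x$. By Lemma~\ref{lem:cost} and~\eqref{eq:beta},
\[\cost(y)\ge d(3-d)+\tfrac85(3-\lambda)\max(x,\eps)\ge r(3-r)+0.4\eps\,.\]
The last expression is less than $1$, so it is a lower bound for the cost of every vertex of $K_0$. The terms $I_j$ are part of the costs of vertices outside $K''$. Using~\eqref{eq:hubs} we obtain
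\[\df(H)\ge4m-4\eps^2+(r-2\eps)\big(r(3-r)+0.4\eps\big)\ge4m+g(r)\,.\]
Since $g$ is decreasing on $[2,3]$, this is at least $4m+g(3+\theta)=D(L)$, a contradiction.

\subsection{The case $\theta>0$}

Let $S:=V\setminus\big(K_0\cup\bigcup_{j=1}^mA_j\big)$ and $\sigma:=\ms S$. Then $S\subset J(y_0)$, so $\sigma=O(\theta)$. Also
\begin{equation}\label{eq:sigma}
 \sigma\ge L-2m-\ms{K'}=\theta+3-\ms{K'}\,.
\end{equation}
We will show that almost all pairs between $S$ and $K''$ contribute fully to the deficiency.

By~\eqref{eq:hubs}, the costs other than $I_1,\dots,I_m$ add up to $O(\theta)$. So by~\eqref{eq:I}, every colour $c$ which is not a hub colour has $\pi_c<1$ or $\pi_c>8$. We call $c$ \emph{thin} in the first case and \emph{full} in the second. Colour $0$ is full. Let $I:=\sum_{c\text{ full}}I_c=O(\theta)$.

\begin{claim}\label{clm:full}
If $c$ is full, then $A_c$ and $\{y\in K_c:i(y)\le2.9\}$ both have mass $O(I_c)$.
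\end{claim}

\begin{proof}
By~\eqref{eq:I} we have $I_c\ge9-\pi_c=3(3-\kappa)+\int_K(3-i)$. This bounds the second set, and also shows that $3-\kappa=O(I_c)$.

Let $Z$ be the set of vertices in $K$ of weight at most $1/4$. The vertices of weight at least $3/8$ have mass at most $8/3$, and no edge of colour $c$ consists of a vertex of $Z$ and two vertices of weight less than $3/8$. So each $y\in Z$ with $i(y)>2.9$ has $\own(y)\ge(2.9-8/3)^2$. Hence $\ms Z=O(I_c)$. A matching edge has at most two vertices in $A$, and if it meets $A$ then it meets $Z$ or is not inner. By~\eqref{eq:sat} and Fact~\ref{fact:kernel}, we have $\ms A\le2\ms Z+2(3-\kappa)$.
\end{proof}

Let $\Gamma$ be the set of all ordered pairs, coloured or not, other than
\begin{itemize}
\item the inner pairs of hub colours and of full colours, and
\item the pairs of a hub colour $j$ which join $A_j$ to $V\setminus K_j$.
\end{itemize}
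Let $\Gamma^c$ be the set of pairs of colour $c$ in $\Gamma$. Put $B(y):=3\sum\beta_j(y)$, where the sum is over the hub colours $j$ with $y\notin K_j$, and let $B:=\int_VB(y)$. By~\eqref{eq:beta} we have $B\ge\eps$.

\begin{claim}\label{clm:Gamma}
We have $\ms\Gamma=O(\theta)$ and
\[\df(H)\ge4m+I+B+3\ms\Gamma-T(\Gamma)-O\big(\theta(I+B)\big)\,.\]
\end{claim}

\begin{proof}
An edge of a hub colour $j$ is inner, or has two vertices in $A_j$ and one outside $K_j$, or consists of a pair of $\Gamma^j$ and a vertex of $A_j^+$. An edge of a full colour $c$ is inner or consists of a pair of $\Gamma^c$ and a vertex of $A_c$. Therefore
\begin{equation}\label{eq:colours}
 \df_j\ge I_j+3\int_{V\setminus K_j}\beta_j+3(1-\eps_j)\ms{\Gamma^j}\qquad\text{and}\qquad\df_c\ge I_c+3\big(1-\ms{A_c}\big)\ms{\Gamma^c}\,.
\end{equation}
So the pairs of $\Gamma$ in hub colours and full colours have total mass $O(\theta)$. The same holds for the uncoloured pairs.

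Now let $c$ be thin. A part $Q$ of $y$ with loss less than $2$ has $e_y(Q)>1$, which is impossible in colour $c$. So Lemma~\ref{lem:cost} gives $\cost_c(y)\ge\min(2,\lambda\ms{N_c(y)})$ for all $y$. The vertices with $\ms{N_c(y)}\ge2$ thus have mass at most $\df_c$. The pairs of colour $c$ which contain some other vertex have mass at most $2\df_c/\lambda$. Hence $\ms{\Gamma^c}=O(\df_c)$, and summing over colours gives $\ms\Gamma=O(\theta)$.

The edges of all thin colours together have mass at most $T(\Gamma)$. We add this to~\eqref{eq:colours}, and use~\eqref{eq:hubs}, Claim~\ref{clm:full} and $\eps\le B$, to obtain the stated inequality.
\end{proof}

Let $\Gamma_0$ consist of the pairs of $\Gamma$ with one vertex in $S$ and the other in $S\cup K''$. Put $\Gamma_1:=\Gamma\setminus\Gamma_0$ and $\Pi:=\ms{\Gamma\cap(K''\times S)}$. We now bound $T(\Gamma)$.

A triple with all its pairs in $\Gamma_0$ has at least two vertices in $S$, so these triples have mass at most $(9+\sigma)\ms{\Gamma\cap S^2}$. Any other triple counted by $T(\Gamma)$ either avoids $S$, in which case all its pairs lie in $\Gamma_1$, or consists of a vertex of $S$ and a pair of $\Gamma_1$. By~\eqref{eq:KK} these have mass at most $\ms{\Gamma_1}^{3/2}+3\sigma\ms{\Gamma_1}\le\ms{\Gamma_1}$. As $\ms\Gamma=\ms{\Gamma\cap S^2}+2\Pi+\ms{\Gamma_1}$ and $\ms{\Gamma\cap S^2}\le\sigma^2$, we conclude that
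\begin{equation}\label{eq:tri}
 3\ms\Gamma-T(\Gamma)\ge6\Pi-6\sigma^2-\sigma^3+2\ms{\Gamma_1}\,.
\end{equation}

It remains to bound $\Pi$ from below. Suppose that $y\in K''$ and $x\in S$, and that $(y,x)\notin\Gamma$. Then $xy$ is an inner pair of a full colour $c\ne0$. If $y$ is good then it has no part of colour $c$, so $i(y)\le2$ in this colour. By Claim~\ref{clm:full}, such vertices $y$ have total mass $O(I)$. If $y\in K''$ is not good, then the definition of cost gives
\[1\le\cost(y)\le\sum_{c\text{ full},\ y\in K_c}\own_c(y)+B(y)+6\sigma+6\ms{\{z:(y,z)\in\Gamma_1\}}\,.\]
So the vertices of $K''$ which are not good have mass $O(E)$, where $E:=I+B+\ms{\Gamma_1}$. Hence $\Pi\ge\sigma\big(\ms{K'}-O(E)\big)$. Combining this with Claim~\ref{clm:Gamma}, \eqref{eq:tri} and~\eqref{eq:sigma}, we get
\begin{align*}
 \df(H)&\ge4m+6\sigma\ms{K'}-6\sigma^2-\sigma^3+E-O(\theta E)\\
 &\ge4m+6\sigma(3+\theta-\sigma)-6\sigma^2-\sigma^3\,.
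\end{align*}
The last expression is increasing in $\sigma$ for small $\sigma$, and $\sigma\ge\theta$ by~\eqref{eq:sigma}. So it is at least $4m+18\theta-6\theta^2-\theta^3=D(L)$. This contradiction completes the proof of Lemma~\ref{lem:exact}.\qed

\section{Concluding remarks}\label{sec:conclude}

\paragraph{\bf The remaining values of $\alpha$}
We expect that the construction of Section~\ref{sec:LB} is always asymptotically optimal.

\begin{conjecture}\label{conj}
For every $\alpha\in(0,1)$ we have $\ex_3(n,P_{\alpha n})=\big(f(\alpha)+o(1)\big)\binom n3$.
\end{conjecture}

Besides Theorem~\ref{thm:exact} and~\eqref{eq:sandwich}, the result of~\cite{LSV} supports this, since $f(3/4)=5/8$. By~\eqref{eq:transfer} it would suffice to prove that $\df(H)\ge D(L)$ for all $L\ge3$. Our argument falls short of this for two reasons. The bound in Lemma~\ref{lem:gain}(a) is useful only when $L$ is very close to an odd integer. Also, $D(L)>2L$ for some $L$, and for these $L$ it is not enough to bound the gain of the cheap vertices.

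\smallskip

\paragraph{\bf Higher uniformities}
The coefficient of $\alpha^2$ in Theorem~\ref{thm:allk} must tend to zero as $k\to\infty$. Indeed, for fixed $\alpha\in(0,1)$ the upper bound in~\eqref{eq:old} is asymptotically sharp in this limit, as the following variant of our construction shows.

Fix integers $j\ge2$ and $q$. For large $k$, take disjoint sets $V_1,\dots,V_q$, each of size $j\alpha n/k-j$. Let a $k$-set be an edge if, for some $i$, it has at least $j$ vertices in $V_i$ and at most $j-2$ vertices in each earlier set. Edges which share $k-1$ vertices have the same $i$, so every tight path has fewer than $k|V_i|/j+k=\alpha n$ vertices. Let $Z$ be Poisson with mean $j\alpha$. As $n$, then $k$, and then $q$ tend to infinity, the density tends to
\[\frac{\Prob(Z\ge j)}{\Prob(Z\ge j-1)}=\mathbb{E}\Big(\frac{j\alpha}{Z+1}\;\Big|\;Z\ge j-1\Big)\,.\]
Conditioned on $Z\ge j-1$, the variable $Z-j+1$ is dominated by a geometric variable of ratio $\alpha$. So this expression tends to $\alpha$ as $j\to\infty$.

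Theorem~\ref{thm:main} answers the following question for $k=3$, where $c_3=2/9$.

\begin{problem}
For $k\ge4$, is there a constant $c_k$ such that the largest limiting density of $P_{\alpha n}$-free $k$-graphs is $\alpha-c_k\alpha^2+o(\alpha^2)$ as $\alpha\to0$? If so, what is it?
\end{problem}

\end{document}
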